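\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GNP}{\mathcal{G}(n,p)}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prob}[1]{\Pr\left[#1\right]}
\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}

\title{A short proof of the resilience of Hamiltonicity in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\sim\GNP$ with $p\geq\frac{\ln n+\ln\ln n+\omega(1)}{n}$. Ben-Shimon,
Krivelevich and Sudakov proved that with high probability $G$ stays Hamiltonian
after any deletion of edges which leaves two edges at each vertex of degree
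below $np/100$ and a $(\frac23+\eps)$-fraction of the edges at each other
vertex. We give a short, self-contained proof of this theorem, which works with
the optimal constant $\frac12$ in place of $\frac23$. It rests on the
observation that all the endpoints supplied by P\'osa's lemma are witnessed by
just $2n$ edges. As a result an arbitrary choice of a few edges at each vertex
provides enough expansion, boosters are not needed, and one estimate serves both
to rotate a longest path and to close it.
\end{abstract}

\section{Introduction}\label{s:intro}
A graph is \emph{Hamiltonian} if some cycle passes through all of its vertices.
Two classical theorems describe very different situations in which this happens.
Dirac \cite{Dir} showed that minimum degree $n/2$ suffices in any graph on
$n\geq3$ vertices. Bollob\'as \cite{Bol} and Koml\'os and Szemer\'edi \cite{KS},
following P\'osa \cite{Pos}, treated the random graph $\GNP$, in which each pair
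from $[n]$ is an edge independently with probability $p$. They showed that it is
w.h.p.\footnote{With high probability, that is, with probability $1-o(1)$ as
$n\to\infty$.} Hamiltonian when $p\geq\frac{\ln n+\ln\ln n+\omega(1)}{n}$, which
is the range where its minimum degree is typically at least $2$. The study of
resilience combines the two points of view, and asks how many edges at each
vertex of a random graph can be spared.

\subsection{Notions of resilience}
The \emph{local resilience} of $G$ with respect to Hamiltonicity, studied
systematically by Sudakov and Vu \cite{SV}, is the least maximum degree of a
subgraph $H\subseteq G$ for which $G-H$ is not Hamiltonian. Close to the
threshold this parameter is dictated by a few vertices of very low degree. It is
then more informative to give each vertex its own budget.

\begin{defn}[\cite{BKS}]
Let $\bk=(k_1,\ldots,k_n)$. A graph $G$ on $[n]$ is \emph{$\bk$-resilient} with
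respect to Hamiltonicity if $G-H$ is Hamiltonian whenever $H\subseteq G$ and
$\deg_H(v)\leq k_v$ for all $v$.
\end{defn}

For $G\sim\GNP$ and a real number $\alpha$, let $\bk(\alpha)$ be given by
\[
k_v=\begin{cases}
\deg_G(v)-2 & \text{if }\deg_G(v)<np/100,\\
\alpha\deg_G(v) & \text{otherwise.}
\end{cases}
\]

\subsection{Previous work}
Sudakov and Vu \cite{SV} found that the local resilience of $\GNP$ is w.h.p.\
$(\frac12+o(1))np$ for $p\geq\ln^4n/n$. For $p\geq K\ln n/n$ with $K$ large,
lower bounds of order $np$ were obtained in \cite{FK,BKSreg}. Ben-Shimon,
Krivelevich and Sudakov \cite[Theorem 1]{BKS} then covered the whole range in
which $\GNP$ is Hamiltonian, by showing that it is w.h.p.\
$\bk(\frac13-\eps)$-resilient. This is the theorem that we reprove.

Lee and Sudakov \cite{LS} reached the constant $\frac12$ for $p\geq K\ln n/n$,
through a detailed analysis of how rotations reverse segments of a path.
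Montgomery \cite{Mon} and, independently, Nenadov, Steger and Truji\'c
\cite{NST} showed that a $(\frac12-\eps)$-fraction of the edges at each vertex
may be deleted as soon as the random graph process has minimum degree $2$. The
proof in \cite{NST} also allows heavier deletions at vertices of atypical
degree. More recently, Dragani\'c et al.\ \cite{DKLMPS} proved a Dirac-type
theorem for pseudorandom graphs, using sparse regularity and the Hamiltonicity
of expanders. Its minimum degree hypothesis excludes the vertices of degree $2$
permitted here.

Montgomery's argument is the simplest of these that we know, and the closest to
ours. It needs a sparse connected subgraph of $G-H$ in which all sets of up to
$n/8$ vertices expand, and constructing this subgraph is a separate part of the
proof. The subgraph is then enlarged in up to $n$ rounds, each adding a
\emph{booster} of two edges that lengthens its longest path or makes it
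Hamiltonian. Each round samples and then discards an auxiliary graph, and each
of the two edges requires its own probabilistic lemma.

\subsection{Our results}
We prove the following.

\begin{mainthm}\label{t:main}
Fix $\eps>0$ and let $p\geq\frac{\ln n+\ln\ln n+\omega(1)}{n}$. Then w.h.p.\
$G\sim\GNP$ is $\bk(\frac12-\eps)$-resilient with respect to Hamiltonicity.
\end{mainthm}

Since $\bk(\frac13-\eps)\leq\bk(\frac12-\eps)$ coordinatewise, this contains the
main theorem of \cite{BKS}. Montgomery \cite{Mon} remarks that his methods could
be extended to give Theorem~\ref{t:main}, so our contribution is the proof and
not the constant. The theorem of Lee and Sudakov is an immediate consequence.

\begin{mainthm}[\cite{LS}]\label{t:LS}
For each $0<\eps<\frac12$ there is $K$ such that, for $p\geq K\ln n/n$, the
local resilience of $\GNP$ with respect to Hamiltonicity is w.h.p.\ at least
$(\frac12-\eps)np$.
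\end{mainthm}
\begin{proof}
If $K$ is large, Chernoff's bound shows that w.h.p.\ all degrees are at least
$(1-\eps)np$. Every entry of $\bk(\frac12-\frac\eps2)$ is then at least
$\frac12(1-\eps)^2np\geq(\frac12-\eps)np$, and Theorem~\ref{t:main} applies.
\end{proof}

We borrow three ideas. Rotations are due to P\'osa \cite{Pos}. The union bound
over all sparse subgraphs of $\GNP$ is used in \cite{BKS,LS} and is singled out
as a principle in \cite{Mon}. Applying it to the last rotation as well as to the
closing edge, and retaining a random sample of the useful edges, is Montgomery's
idea \cite{Mon}.

The simplification comes from running the first union bound over graphs with
only $2n$ edges, namely one path and one edge for each new endpoint, instead of
over expanders. There are so few such graphs that $n/\sqrt{np}$ endpoints are
enough to beat the union bound. Hence only sets of that size need to expand, and
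for this the edges may be chosen arbitrarily. For the same reason a single
sample of edges serves all paths at once. We can therefore work with a longest
path of $G-H$ from the outset, and nothing is iterated. Connectivity comes for
free. The only result that we quote is Chernoff's bound.

\subsection{Organization}
Section~\ref{s:prelim} fixes notation. Section~\ref{s:pseudo} shows that, under
four pseudorandomness conditions on $G$, the graph $G-H$ has a sparse subgraph
in which the longest paths from any vertex have more than $n/2$ endpoints. The
conditions are verified for $\GNP$ in Section~\ref{s:random}, and
Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}.
Section~\ref{s:remarks} has some closing comments.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
All graphs have vertex set $V=[n]$, and a path is identified with the graph
formed by its edges. We write $N_\Gamma(U)$ for the set of vertices outside $U$
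with a neighbor in $U$, and $\deg_\Gamma(v,X)$ for the number of neighbors of
$v$ in $X$. A graph $\Gamma$ is an \emph{$(s,2)$-expander} if
$|N_\Gamma(U)|\geq2|U|$ whenever $|U|\leq s$.

For a graph $C$ and a vertex $a$, consider the longest among the paths of $C$
that start at $a$, and let $\End_C(a)$ be the set of their last vertices. For
every $C$, $a$ and $b\in\End_C(a)$ we fix, once and for all, one such path
$P(C,a,b)$ from $a$ to $b$.

Let $(a,\ldots,x,y,\ldots,b)$ be a path with $y\neq b$, where possibly $x=a$.
Its \emph{rotation} along an edge $bx$ is obtained by adding $bx$ and deleting
$xy$. This is a path of the same length from $a$ to $y$.

Throughout, $0<\eps<\frac12$ is fixed, $p\geq\ln n/n$, and
\[
d=np,\qquad s=n/\sqrt d,\qquad t=\lceil d^{2/3}\rceil .
\]
We assume that $n$, and hence $d$, is large in terms of $\eps$. We use
Chernoff's bound in the following form (see e.g.\ \cite[Chapter 1]{DP}).

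\begin{thm}\label{t:chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,1]$, and let
$0<\alpha\leq1$. If $\Exp Z\leq\mu$, then
$\Prob{Z>(1+\alpha)\mu}\leq e^{-\alpha^2\mu/3}$. If $\Exp Z\geq\mu$, then
$\Prob{Z<(1-\alpha)\mu}\leq e^{-\alpha^2\mu/2}$.
\end{thm}

\section{From pseudorandomness to many endpoints}\label{s:pseudo}
\subsection{Tests and quasi-random graphs}
Suppose that each vertex of a large set is assigned at most half of the vertices
as forbidden neighbors, by a rule that can be read off a sparse subgraph of $G$.
If more than half of the edges at each vertex survive, then some surviving edges
should break the rule. We need this for two rules.

\begin{defn}\label{d:test}
A \emph{test} consists of a graph $C$, a set $A\subseteq V$, and sets
$X_b\subseteq V$ for $b\in A$, such that
\begin{equation}\label{e:test}
|A|\geq s,\qquad e(C)\leq|A|\,d^{3/4},\qquad |X_b|\leq n/2\ \text{ for all }b\in A.
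\end{equation}
An edge \emph{escapes} the test if it can be written as $bx$ with $b\in A$ and
$x\notin X_b$. Given a graph $C$ and a vertex $a$, put $A=\End_C(a)$ and define
the sets $X_b$ in one of two ways.
\begin{itemize}
\item \emph{Rotation test} $(C,a,T)$, where $T\subseteq V$: let $X_b$ consist of
the vertices of $P(C,a,b)$ whose successor on this path lies in $T$.
\item \emph{Closing test} $(C,a)$: let $X_b=V\setminus\End_C(b)$.
\end{itemize}
Let $\mT$ be the family of all rotation and closing tests that
satisfy~\eqref{e:test}.
\end{defn}

The family $\mT$ is determined by $n$ and $d$, before any random graph is drawn.
At most $n(2^n+1)\leq4^n$ of its members have a given graph $C$.

\begin{defn}\label{d:quasi}
Given a graph $G$, let $D=\{v:\deg_G(v)<d/100\}$. We call $G$
\emph{quasi-random} if the following hold.
\begin{itemize}
\item[\textbf{(P0)}] $e(G)\leq nd$, and at most $n/d$ vertices have degree less
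than $(1-\frac\eps2)d$.
\item[\textbf{(P1)}] Distinct vertices of $D$ are at distance at least $5$.
\item[\textbf{(P2)}] If $U,W\subseteq V$, $|U|\leq s$, and each vertex of $U$
has at least $t$ neighbors in $W$, then $|W|\geq3|U|$.
\item[\textbf{(P3)}] Every test in $\mT$ with $C\subseteq G$ satisfies
$\sum_{b\in A}\deg_G(b,X_b)\leq(\frac12+\frac\eps4)d|A|$.
\end{itemize}
A subgraph $G'\subseteq G$ is \emph{admissible} if $\deg_{G'}(v)\geq2$ for
$v\in D$ and $\deg_{G'}(v)\geq(\frac12+\eps)\deg_G(v)$ for $v\notin D$.
\end{defn}

For the rest of this section $G$ is quasi-random and $G'\subseteq G$ is
admissible.

\begin{lem}\label{l:escape}
Every test in $\mT$ with $C\subseteq G$ is escaped by at least
$\eps n\sqrt d/10$ edges of $G'$.
\end{lem}
\begin{proof}
By \textbf{P0}, all but at most $n/d$ vertices have degree at least
$(\frac12+\eps)(1-\frac\eps2)d\geq(\frac12+\frac\eps2)d$ in $G'$. Together with
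\textbf{P3} and $|A|\geq s$, this gives
\[
\sum_{b\in A}\deg_{G'}(b,V\setminus X_b)
\geq\Big(\frac12+\frac\eps2\Big)d|A|-n-\Big(\frac12+\frac\eps4\Big)d|A|
\geq\frac{\eps n\sqrt d}{5}.
\]
The sum counts only escaping edges, each at most twice.
\end{proof}

\subsection{From pseudorandomness to expansion}
Keeping a few edges at each vertex is a familiar way to obtain a sparse expander
(see e.g.\ \cite{Kri}). At our scale it does not matter which edges are kept,
provided that we stay away from $D$.

\begin{lem}\label{l:expander}
$G'$ contains an $(s,2)$-expander $\Gamma_0$ with at most $nt$ edges.
\end{lem}
\begin{proof}
For $v\in D$ let $S_v$ consist of $v$ and two of its neighbors in $G'$, and put
$Q=\bigcup_{v\in D}S_v$. By \textbf{P1} these triples are disjoint, and no
vertex has neighbors in two of them. A vertex $v\notin D$ has degree at least
$d/200\geq t+3$ in $G'$, so we may choose a set $S_v$ of $t$ of its
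$G'$-neighbors outside $Q$. Form $\Gamma_0$ by joining each vertex $v$ to
$S_v\setminus\{v\}$.

Let $|U|\leq s$. The sets $S_v$ with $v\in U\cap D$ cover exactly $3|U\cap D|$
vertices, all in $Q$. By \textbf{P2}, those with $v\in U\setminus D$ cover at
least $3|U\setminus D|$ vertices, none in $Q$. All these vertices lie in
$U\cup N_{\Gamma_0}(U)$, so $|N_{\Gamma_0}(U)|\geq2|U|$.
\end{proof}

\subsection{From expansion to endpoints: P\'osa's rotations}
The next lemma is P\'osa's \cite{Pos}, with the usual proof arranged so as to
count the edges that it uses.

\begin{lem}\label{l:posa}
Let $\Gamma$ be an $(s,2)$-expander and let $a\in V$. There is a subgraph
$C\subseteq\Gamma$ with at most $2n$ edges which contains a longest path of
$\Gamma$ from $a$ and satisfies $|\End_C(a)|>s$.
\end{lem}
\begin{proof}
Let $P$ be a longest path of $\Gamma$ from $a$, and let $b_0$ be its last
vertex. Starting from $R=\{b_0\}$ and $C=P$, we repeatedly add one vertex to $R$
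and at most one edge to $C$, maintaining the following property.
\begin{quote}
For each $b\in R$, the graph $C$ contains a path $P_b$ from $a$ to $b$, as long
as $P$, in which every vertex outside $R\cup N_P(R)$ has the same neighbors as
in $P$.
\end{quote}
Suppose that $|R|\leq s$. Since $b_0$ is an end of $P$, we have
$|N_P(R)|<2|R|\leq|N_\Gamma(R)|$. So $\Gamma$ has an edge $bx$ with $b\in R$ and
$x\notin R\cup N_P(R)$. As $P_b$ cannot be extended, $x$ lies on $P_b$. Its
successor $y$ on $P_b$ is also its neighbor in $P$, and therefore $y\notin R$.
Add $y$ to $R$ and $bx$ to $C$, and let $P_y$ be the rotation of $P_b$ along
$bx$. The rotation changes the neighbors of $b$, $x$ and $y$ only, and all three
now lie in $R\cup N_P(R)$. Thus the property is preserved. When the process
stops we have $|R|>s$, $R\subseteq\End_C(a)$ and $e(C)\leq n+|R|\leq2n$.
\end{proof}

We now pass from $s$ endpoints to more than $n/2$.

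\begin{lem}\label{l:half}
There is a subgraph $\Gamma\subseteq G'$ with at most $3nt$ edges which contains
a longest path of $G'$ and satisfies $|\End_\Gamma(a)|>n/2$ for every $a\in V$.
\end{lem}
\begin{proof}
Let $\mT_0\subseteq\mT$ consist of the tests with $C\subseteq G$ and
$e(C)\leq2n$. As $e(G)\leq nd$, there are at most $(ed/2)^{2n}$ such graphs $C$,
so $|\mT_0|\leq4^n(ed/2)^{2n}\leq d^{3n}$. Draw $nt$ edges of $G'$ uniformly and
independently. By Lemma~\ref{l:escape}, the probability that none of them
escapes a given test in $\mT_0$ is at most
\[
\Big(1-\frac{\eps}{10\sqrt d}\Big)^{nt}\leq e^{-\eps nd^{1/6}/10}<d^{-3n}.
\]
Hence some $\Gamma_1\subseteq G'$ with at most $nt$ edges contains an escaping
edge for every test in $\mT_0$. Let $\Gamma$ be the union of $\Gamma_1$, the
expander $\Gamma_0$ of Lemma~\ref{l:expander}, and a longest path of $G'$. Then
$\Gamma$ is an $(s,2)$-expander with at most $3nt$ edges.

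Suppose that $T=\End_\Gamma(a)$ has size at most $n/2$, and take
$C\subseteq\Gamma$ from Lemma~\ref{l:posa}. The rotation test $(C,a,T)$ belongs
to $\mT_0$, because $|\End_C(a)|>s$, $e(C)\leq2n\leq sd^{3/4}$ and
$|X_b|\leq|T|$. So $\Gamma$ has an edge $bx$ with $b\in\End_C(a)$ and
$x\notin X_b$. Now $P(C,a,b)$ is a longest path of $\Gamma$ from $a$, so
$b\in T$ and $x$ lies on this path. Since $x\notin X_b$, the successor $y$ of
$x$ is not in $T$, and in particular $y\neq b$. But rotating along $bx$ gives a
longest path of $\Gamma$ from $a$ that ends at $y$, contradicting the definition
of $T$.
\end{proof}

\section{Structural properties of $\GNP$}\label{s:random}
The first three properties in Definition~\ref{d:quasi} are routine. The fourth
is the union bound over sparse subgraphs.

\begin{lem}\label{l:random}
If $p\geq\ln n/n$, then w.h.p.\ $G\sim\GNP$ is quasi-random.
\end{lem}
\begin{proof}
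\textbf{P0.} By Theorem~\ref{t:chernoff}, $\Prob{e(G)>nd}\leq e^{-nd/6}$, and a
given vertex has degree less than $(1-\frac\eps2)d$ with probability
$e^{-\Omega(\eps^2d)}=o(1/d)$. Markov's inequality now gives the second
assertion.

\medskip\noindent
\textbf{P1.} Fix distinct vertices $v_0,\ldots,v_\ell$ with $1\leq\ell\leq4$.
They form a path, in this order, with probability $p^\ell$. The number $Z$ of
edges from $\{v_0,v_\ell\}$ to the other $n-\ell-1$ vertices is independent of
this event. If $v_0,v_\ell\in D$ then $Z<d/50$, and
\[
\Prob{Z<d/50}\leq e^{d/50}\,\Exp{e^{-Z}}
\leq e^{d/50}(1-0.63p)^{2n-10}\leq e^{-1.2d}.
\]
Since $n\leq e^d$, the property fails with probability at most
$\sum_{\ell=1}^4n^{\ell+1}p^\ell e^{-1.2d}\leq4d^4e^{-0.2d}=o(1)$.

\medskip\noindent
\textbf{P2.} If the property fails, then there are sets $U$ and $W$ of sizes $u$
and $3u$, where $1\leq u\leq s$, such that at least $m=\lceil tu/2\rceil$ of the
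at most $3u^2$ pairs joining $U$ to $W$ are edges. Put $\rho=u/n\leq d^{-1/2}$,
so that $up/t\leq\rho d^{1/3}\leq\rho^{1/3}$. For given $U$ and $W$ the
probability of this event is at most
\[
\binom{3u^2}{m}p^m\leq\Big(\frac{6eup}{t}\Big)^m\leq\rho^{m/4}\leq\rho^{tu/8}.
\]
There are at most $(e/\rho)^{4u}\leq\rho^{-5u}$ choices of $U$ and $W$. As
$t/8-5\geq1$, the failure probability is at most $\sum_{u\geq1}d^{-u/2}=o(1)$.

\medskip\noindent
\textbf{P3.} Fix a test in $\mT$ with $|A|=r$, and condition on the event
$C\subseteq G$, which has probability $p^{e(C)}$. The edges of $C$ contribute at
most $2rd^{3/4}\leq\eps rd/8$ to $\sum_{b\in A}\deg_G(b,X_b)$. Every other pair
contributes $0$, $1$ or $2$, independently, and the total $Y$ of these
contributions has mean at most $rd/2$. If the test violates \textbf{P3}, then
$Y>(1+\frac\eps4)rd/2$. By Theorem~\ref{t:chernoff} applied to $Y/2$, this has
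probability at most $e^{-\eps^2rd/192}$. Moreover, as $p=d/n$, for every $m$ we
have
\[
\sum_{C:\,e(C)\leq m}p^{e(C)}\leq d^m\sum_Cn^{-e(C)}
=d^m\Big(1+\frac1n\Big)^{\binom n2}\leq d^me^n .
\]
Take $m=rd^{3/4}$, and recall that each $C$ occurs in at most $4^n$ tests. The
probability that \textbf{P3} fails is then at most
\[
\sum_{s\leq r\leq n}(4e)^n\exp\Big(rd^{3/4}\ln d-\frac{\eps^2rd}{192}\Big)
\leq n(4e)^n\exp\Big(-\frac{\eps^2n\sqrt d}{200}\Big)=o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
It remains to close a longest path, which takes one more test.

\begin{proof}[Proof of Theorem \ref{t:main}]
Decreasing $\eps$ only strengthens the statement, so let $\eps<\frac12$. By
Lemma~\ref{l:random} we may assume that $G$ is quasi-random. Let $H\subseteq G$
have degrees bounded by $\bk(\frac12-\eps)$. Then $G'=G-H$ is admissible. Take
$\Gamma\subseteq G'$ from Lemma~\ref{l:half}. Every component of $\Gamma$ has
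more than $n/2$ vertices, so $G'$ is connected.

Let $\ell\geq2$ be the length of a longest path in $G'$, and let $a$ be an end
of such a path contained in $\Gamma$. The closing test $(\Gamma,a)$ belongs to
$\mT$, since all the sets $\End_\Gamma(v)$ have size greater than $n/2$ and
$e(\Gamma)\leq3nt\leq\frac n2d^{3/4}$. By Lemma~\ref{l:escape}, $G'$ has an edge
$bx$ with
\[
b\in\End_\Gamma(a)\qquad\text{and}\qquad x\in\End_\Gamma(b).
\]
The first relation shows that the longest paths of $\Gamma$ from $b$ have length
$\ell$, and the second that one of them ends at $x$. The edge $bx$ completes it
to a cycle of $G'$ on $\ell+1$ vertices. If this cycle missed a vertex, then by
connectivity some edge would leave it, producing a path of length $\ell+1$. So
it is a Hamilton cycle.
\end{proof}

\section{Concluding remarks}\label{s:remarks}
The constant $\frac12$ in Theorem~\ref{t:main} cannot be increased. When
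$np\gg\ln n$, deleting the edges across a fixed balanced bipartition disconnects
the graph and w.h.p.\ removes a $(\frac12+o(1))$-fraction of the edges at each
vertex. The proof needs only $p\geq\ln n/n$. The slightly stronger hypothesis of
the theorem ensures that w.h.p.\ $G$ has minimum degree at least $2$, so that
admissible subgraphs exist.

The bound $d\geq\ln n$ entered only through \textbf{P1}, and every other step
requires just that $d$ be large. It would be interesting to see how far the same
argument shortens the proofs of the results on the random graph process and its
cores in \cite{Mon,NST}, which we have not treated here.

\end{document}
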